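\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\nA}[1]{\|#1\|_{\cA}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Non-uniqueness for the semi-geostrophic equations]{Non-uniqueness of H\"older continuous solutions of the semi-geostrophic equations in a non-convex domain}
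\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A02, 35J96, 35Q86, 49Q22}
\keywords{Semi-geostrophic equations; Optimal transport; Non-uniqueness; Horseshoe.}

\begin{document}

\begin{abstract}
The unforced two-dimensional semi-geostrophic equations, posed on a flat torus from which a straight ridge has been removed, are shown to have two different solutions with the same initial density. Both densities are H\"older continuous with any prescribed exponent $s<1$, and arbitrarily close to a constant in that norm. Thus Loeper's uniqueness theorem for H\"older densities does not extend to non-convex fluid domains. The range of exponents is optimal: near the constant, a solution with Lipschitz density is unique among all bounded weak solutions.
\end{abstract}

\maketitle

\section{Introduction and the main result}\label{Sec:1}

This paper is concerned with the two-dimensional semi-geostrophic equations in dual variables
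\begin{equation}\label{SG}
\p_t\rho+\dv(\rho U)=0,\qquad U=(\nabla\Psi-y)^\perp,\qquad (\nabla\Psi)_\#(\rho\,dy)={\bf 1}_\Omega\,dx,
\end{equation}
for $y\in\T^2$ and $t>0$, together with the initial condition
\begin{equation}\label{IC}
\rho(0)=\rho_0.
\end{equation}
Here $\T:=\R/\ell\Z$, $(v_1,v_2)^\perp:=(-v_2,v_1)$, and $\Omega\subset\T^2$ is the region occupied by the fluid. At each time $\Psi$ is convex on $\R^2$ and $\Psi-|y|^2/2$ is periodic. If $\rho>0$ almost everywhere, the last relation in \eqref{SG} determines $\nabla\Psi$, cf. \cite{Co99} and \cite[Theorem 2.1]{ACDF12}. A \emph{weak solution} is a bounded, non-negative, weakly continuous density $\rho$ which, with such a potential $\Psi$, satisfies the continuity equation in the sense of distributions.

The system \eqref{SG} describes large-scale rotating flows \cite{Ho75}. Global weak solutions were constructed by Benamou and Brenier \cite{BB98}, and Lagrangian solutions in physical space by Cullen and Feldman \cite{CF06}. Neither construction needs the fluid domain to be convex. Eulerian solutions in physical space are available on the whole torus and in convex domains \cite{ACDF12, ACDF14}.

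Much less is known about uniqueness. Loeper \cite[Theorem 4.1]{Lo06} proved that, when the fluid fills the torus, there is at most one solution with positive H\"older continuous density, however small the exponent, and he recorded the uniqueness of weak solutions as an open question. Feldman and Tudorascu \cite{FT17} obtained weak-strong uniqueness under a uniform convexity assumption, and smooth periodic solutions with variable Coriolis parameter are unique by \cite{CCF18}. These results concern continuous transport maps. When $\Omega$ is not convex, $\nabla\Psi$ may jump even if $\rho$ is constant \cite{Ca92, MR26}. Fluid parcels then pass instantaneously across an obstacle, as in the model of flow over a mountain barrier in \cite{Sh87}.

We ask how much regularity of the density is needed for uniqueness in this situation, and we answer the question near the constant state in the simplest such domain,
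\begin{equation}\label{Om}
\Omega:=\{x\in\T^2\,:\,1<x_1<\ell-1\},\qquad \ell>2.
\end{equation}
By scaling, this is a square torus with a ridge of arbitrary width removed. The mean value of $\rho$ is $c^2$, where $c:=(1-2/\ell)^{1/2}$, and $\rho=c^2$ is a steady solution.

\begin{thm}[The uniqueness threshold]\label{MT}
Let $\Omega$ be given by \eqref{Om} and let $s\in(0,1)$.
\begin{itemize}
\item[(i)] For each $\nu>0$ there exist $T>0$ and two weak solutions $\rho,\wt\rho$ of \eqref{SG} on $[0,T]$ with
\begin{equation}\label{A1}
\rho(0)=\wt\rho(0),\qquad \|\rho-c^2\|_{C^s([0,T]\times\T^2)}+\|\wt\rho-c^2\|_{C^s([0,T]\times\T^2)}\leq\nu,
\end{equation}
but
\begin{equation}\label{A2}
\rho(t_k)\neq\wt\rho(t_k)\qquad\text{along a sequence $t_k\searrow0$.}
\end{equation}
At each time, each of the two potentials is of class $C^2$ up to both sides of a closed $C^2$ curve.
\item[(ii)] There exists $\nu>0$ with the following property. If a weak solution $\rho$ of \eqref{SG}-\eqref{IC} satisfies $\sup_{t\leq T}\|\rho(t)-c^2\|_{C^s}\leq\nu$ and $\nabla\rho\in L^1((0,T),L^\infty(\T^2))$, then it is the only weak solution on $[0,T]$.
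\end{itemize}
\end{thm}

We know of no earlier example of non-uniqueness for \eqref{SG} with H\"older continuous densities. The mechanism is as follows. The velocity jumps across a curve, which we call the kink. A small travelling wave in the density makes particles bounce across the kink during short time intervals $[t_k,T_k]$ that accumulate at $t=0$. The return map of this motion is a horseshoe which stretches by a large power of $1/t_k$ and loses little area. On each horseshoe we place a faint, finely striped piece of density, which we call a marker. A tiny displacement of the marker $k+1$ is magnified by its horseshoe and changes the velocity field. This displaces the marker $k$, by much more than the original displacement. In this way a difference which is zero at $t=0$ reaches positive times. Both solutions are obtained from one application of Schauder's fixed point theorem.

Several ingredients are known from other problems. Horseshoes for a bouncing ball appear in \cite{Ho82}. The sensitivity of fine oscillations to a small change of velocity underlies \cite{HM10}. Cascades driven by fine structure prepared in the data occur in the study of plasma echoes \cite{Be21}, and a cascade from infinite frequency gives non-uniqueness for the Navier-Stokes equations in \cite{CP25}. The partial Legendre transform is a classical tool in semi-geostrophic theory \cite{CS89}, and we use maximal functions along flows as in \cite{CD08}.

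\begin{rem}\label{R:1}
The proof of (i) depends on the jump of $\nabla\Psi$ and on the symmetry of \eqref{Om}. It gives no information on convex domains or on the whole torus, and we do not treat other non-convex domains.
\end{rem}

\begin{rem}\label{R:2}
The velocity of a weak solution is divergence free and bounded in $BV\cap L^\infty$. For such fields, Ambrosio \cite{Am04} proved that a bounded solution of $\p_tw+\dv(wU)=f\in L^1$ satisfies $\p_tb(w)+\dv(b(w)U)=b'(w)f$ for all $b\in C^1(\R)$. Hence the linear transport problem is uniquely solvable for each of our two velocities. The non-uniqueness is caused by the coupling alone.
\end{rem}

\paragraph{\bf Notation}
The construction depends on a small number $t_0$, which is chosen last. We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The constant $C$ is independent of $t_0$, of time, of the indices $j,k,m$, and of the potentials considered. The symbol $o(1)$ stands for a quantity that tends to zero as $t_0\to0$, with the same uniformity. In $O(\delta)$ and $O(\nu_0)$ the constants are also independent of the parameters $\delta$ and $\nu_0$, respectively. We fix a smooth even function $\chi:\R\to[0,1]$ with support in $(-2,2)$ and $\chi=1$ on $[-1,1]$, and we let ${\bf e}_1,{\bf e}_2$ be the standard basis of $\R^2$.

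\paragraph{\bf Outline}
In Section \ref{Sec:2} we reduce the transport constraint to a Poisson equation and introduce an approximate solution. Section \ref{Sec:3} describes the particle trajectories. The errors are estimated in Section \ref{Sec:4}, and Theorem \ref{MT} is proved in Section \ref{Sec:5}.

\section{Reformulation and an approximate solution}\label{Sec:2}

Let $L:=c\ell$ and $S:=(0,L)\times\T$. The two walls of $S$ are not identified when we measure distances. We write $z^*:=(L-z_1,-z_2)$ for the mirror image of $z$, and $u^*(z):=u(z^*)$ and $[u]:=u(0,\cdot)-u(L,\cdot)$ for a function $u$. Our potentials will satisfy
\begin{equation}\label{BC}
\p_1\vp(0,\cdot)=\p_1\vp(L,\cdot)=\tfrac c2[\vp].
\end{equation}

\begin{lemma}[The partial Legendre transform]\label{L:1}
Let $\vp\in C^2(\overline S)$ satisfy \eqref{BC} and $|D^2\vp|\leq1/2$, and set
\[
g:=[\vp]/2,\qquad Y(z):=\big((z_1+\p_1\vp(z))/c,\,z_2\big).
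\]
Then $Y$ is a diffeomorphism of $\overline S$ onto $\{g(y_2)\leq y_1\leq\ell+g(y_2)\}$. There is a uniformly convex $\Psi$, of class $C^2$ on this set, such that $\Psi-|y|^2/2$ is periodic and
\begin{equation}\label{U}
\nabla\Psi\circ Y=(1+cz_1,\,z_2-\p_2\vp),\qquad U\circ Y=(\p_2\vp,\,1+cz_1-Y_1).
\end{equation}
The last relation in \eqref{SG} holds for $\rho=c^2(1+\theta)$ provided that
\begin{equation}\label{P}
-\Delta\vp=(\theta\circ Y)(1+\p_1^2\vp).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{BC}. For $y=Y(z)$ put
\[
H(y):=y_1-y_1^2/\ell-\vp(z)-(\p_1\vp(z))^2/2.
\]
The values of $H$ on the two boundary curves differ by $2g-[\vp]=0$, so $H$ has a continuous periodic extension. Let $\Psi:=H+|y|^2/2$. Since $d(\vp+(\p_1\vp)^2/2)=c\,\p_1\vp\,dy_1+\p_2\vp\,dy_2$, we get \eqref{U}, and then
\[
\p_1^2\Psi\circ Y=\frac{c^2}{1+\p_1^2\vp},\qquad \det D^2\Psi\circ Y=c^2\frac{1-\p_2^2\vp}{1+\p_1^2\vp}.
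\]
Across $y_1=g(y_2)$ the derivative $\p_1\Psi$ jumps from $-1$ to $1$. Thus $\Psi$ is uniformly convex. The map $\nabla\Psi\circ Y$ is a diffeomorphism of $S$ onto $\Omega$, and \eqref{P} says that $\det D^2\Psi=\rho$.
\end{proof}

We call the curve $y_1=g(y_2)$ the \emph{kink}. The problem $-\Delta u=f$ with the boundary condition \eqref{BC} is associated with the form
\[
{\mathfrak a}(u,\zeta):=\int_S\nabla u\cdot\nabla\zeta\,dz+\frac c2\int_\T[u][\zeta]\,dz_2.
\]
It is solvable, uniquely up to a constant, if $\int_Sf=0$.

\begin{lemma}[The linear problem]\label{L:2}
Let $0<\tau<1$ and $1<p<\infty$. If ${\mathfrak a}(u,\zeta)=\int f\zeta$ for all $\zeta$, then $\|\nabla u\|_{C^{1,\tau}}\lesssim\|f\|_{C^\tau}$. If ${\mathfrak a}(u,\zeta)=\int V\cdot\nabla\zeta$ for all $\zeta$, then $\|\nabla u\|_{C^\tau}\lesssim\|V\|_{C^\tau}$ and $\|\nabla u\|_{L^p}\lesssim\|V\|_{L^p}$. The Green function has the form $G=G_0+G_1$, where
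\begin{equation}\label{G}
|\nabla_z\nabla_w^iG_0|\lesssim|z-w|^{-1-i}\quad(i=0,1),\qquad |\nabla_z\nabla_wG_1|\lesssim\frac1{d(z,w)},
\end{equation}
with $d(z,w):=\dist(z,\p S)+\dist(w,\p S)+|z_2-w_2|$. For $z,w$ near the origin, $G_0$ differs from $-\frac1{2\pi}(\log|z-w|+\log|z-(-w_1,w_2)|)$ by a smooth function.
\end{lemma}

\begin{proof}
The even part of $u$ with respect to $z_1=L/2$ solves a Neumann problem, and the odd part a Robin problem. The norm estimates are therefore classical, cf. \cite[Chapter 3]{Tr87}. We take for $G_0$ the Neumann function of $S$, whose properties follow by reflection. On each Fourier mode the boundary term in $\mathfrak a$ has rank one, which gives
\[
G_1(z,w)=-\frac c\ell\sum_{\omega\in\frac{2\pi}{\ell}\Z}\frac{b_\omega(z_1)b_\omega(w_1)}{2+c[b_\omega]}e^{i\omega(z_2-w_2)},\qquad b_\omega(z_1):=\frac{\sinh(\omega(L/2-z_1))}{\omega\cosh(\omega L/2)},
\]
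with $b_0(z_1):=L/2-z_1$. Hence $\nabla_z\nabla_wG_1$ is a finite sum of series $\sum c_\omega e^{-|\omega|D}e^{i\omega(z_2-w_2)}$, with $(c_\omega)$ of bounded variation and $D\geq\dist(z,\p S)+\dist(w,\p S)$. Such a series is $O(1/D)$, and summation by parts shows that it is $O(1/|z_2-w_2|)$.
\end{proof}

We now choose the parameters. In proving Theorem \ref{MT}~(i) we may assume that $s>2/3$. We fix $a\in(s,1)$ and set
\begin{gather*}
M:=\frac{60}{1-a},\qquad \e:=\frac{1-a}{M},\qquad \Gamma:=\frac{20(1+\e)}{\e},\\
\alpha:=\e/2,\qquad \beta:=a+\e/2,\qquad \gamma:=a+\e.
\end{gather*}
We fix $\lambda$ with $\log\lambda\geq4M\e^{-1}\log320$. Small constants $\delta$ and $\nu_0$ are chosen afterwards, and $t_0$ last. Let
\[
t_{k+1}:=t_k^{1+\e},\quad \sigma_k:=t_k^\Gamma,\quad r_k:=\frac{t_k}{|\log t_k|^3},\quad h_k:=t_k^ar_k^2,\quad n_k:=\Big\lceil\frac{M|\log t_k|}{\log\lambda}\Big\rceil,
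\]
and $T_k:=t_k+4n_kr_k$, $T:=T_1$. Then
\begin{equation}\label{par}
\lambda^{n_k}\approx t_k^{-M},\quad 320^{n_k}\lesssim t_k^{-\e/4},\quad \sigma_k=t_k^{20}\sigma_{k-1},\quad T_k-t_k\lesssim\frac{t_k}{|\log t_k|^2}.
\end{equation}

Let $\Lambda$ be a smooth $20$-periodic function with $\Lambda(u)=u$ for $|u|\leq5$, and choose $\kappa\in C_c^\infty(-3,3)$ such that
\[
2u-4\kappa(u)=\Lambda(\lambda u)\qquad\text{for $|u|\leq2$.}
\]
We define a smooth function $B$ on $(0,\infty)$ as follows. It equals $1$ outside the windows $[t_k-r_k,T_k+r_k]$, $k\geq1$, and
\[
B(t_k+r_k\tau):=-1+\sum_{m=0}^{n_k-1}\kappa'\Big(\frac{\tau-4m-2}{\delta}\Big)\qquad\text{for $-\tfrac12\leq\tau\leq4n_k+\tfrac12$.}
\]
On the rest of each window it passes monotonically between $1$ and $-1$, with a fixed profile in $\tau$. Let $F(\xi):=0$ for $\xi\leq0$, and
\[
F(\xi):=\chi\Big(\frac{\xi}{4T}\Big)\int_0^\xi(\xi-\xi')\,\xi'^aB(\xi')\,d\xi'\qquad\text{for $\xi>0$.}
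\]
Thus $F''=\xi^aB$ on $(0,4T]$, and $|F^{(i)}(\xi)|\lesssim\xi^{2+a-i}|\log\xi|^9$ for $i\leq5$.

With $\xi:=t-z_2$ and $\xi':=t+z_2$, the approximate potential is $\vp^0:=\vp^1+(\vp^1)^*$, where
\begin{align*}
\vp^\sharp&:=\big(F(\xi)-\tfrac12z_1^2F''(\xi)\big)\chi(z_1/\xi),\\
\vp^1&:=\vp^\sharp+\tfrac c2z_1\big(F(\xi)\chi(z_1/\xi)-F(\xi')\chi(z_1/\xi')\big).
\end{align*}
Its traces on the two walls are $F(t-z_2)$ and $F(t+z_2)$, and it satisfies \eqref{BC}.

We call a function $w$ of $(z_1,\xi)$ a \emph{wave} if it is supported in $\{0\leq z_1\leq2\xi\leq16T\}$ and $|w|+\xi|\nabla w|=o(1)\xi^s$. A wave has $C^s$ norm $o(1)$. The second derivatives of $\vp^\sharp$ in $(t,z)$ are waves, while those of $\vp^1-\vp^\sharp$ have Lipschitz norm $o(1)$. For $z_1\leq\xi$ we have $\Delta\vp^\sharp=-z_1^2F^{(4)}/2$. Up to logarithms, $\chi(z_1/\xi^{1+\e})\Delta\vp^\sharp$ therefore has size $\xi^{a+2\e}$ and gradient $\xi^{a+\e-1}$. Since $a+2\e>\gamma(1+\e)$, its $C^\gamma$ norm is $o(1)$. We conclude that
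\begin{equation}\label{f0}
-\Delta\vp^0=f^\sharp+(f^\sharp)^*+f^\flat,\qquad f^\sharp:=\big(\chi(z_1/\xi^{1+\e})-1\big)\Delta\vp^\sharp.
\end{equation}
Here $f^\sharp$ is a wave supported in $\{z_1\geq\xi^{1+\e}\}$, and $f^\flat$ is a finite sum of functions of $(z_1,z_2\pm t)$ with $C^\gamma$ norm $o(1)$.

Errors will be measured in the space $\cA$ of functions on $[0,T]\times\overline S$ with finite norm
\[
\nA{u}:=\|u(0)\|_{C^\gamma}+\operatorname*{ess\,sup}_{0<t\leq T}\,t^{-\beta}\|u(t)-u(0)\|_{C^\alpha}.
\]
This is an algebra. Since $\gamma=\alpha+\beta$, interpolation gives $\nA u\lesssim\|u\|_{C^\gamma([0,T]\times\overline S)}$. Let $\cA_0$ consist of those $u\in\cA$ for which $u(0)$ vanishes at $(0,0)$ and at $(L,0)$.

The set $\cV$ of \emph{admissible potentials} consists of all $\vp=\vp^0+e$, where $e$ is Lipschitz continuous, $e(t)$ has mean zero, $e=e^*$, \eqref{BC} holds, and
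\begin{gather}
\nA{D^2e}+\nA{\nabla\p_te}\leq\nu_0,\label{V1}\\
\p_2[e]=0\quad\text{and}\quad\p_2^2e-\tfrac12\p_2[\p_te]=0\qquad\text{at $t=0$, $z=0$.}\label{V2}
\end{gather}
By \eqref{BC}, $D^2e$ controls $\nabla e$. For $\vp\in\cV$ we have $D^2\vp=O(\nu_0)$, the gradient $\nabla\vp$ is Lipschitz in $(t,z)$, and $g$ and $U$ are odd in the space variables.

\begin{lemma}[Products]\label{L:3}
If $w$ is a wave and $u\in\cA_0$, then $\nA{wu}=o(1)\nA u$. For $\vp\in\cV$, multiplication by $(1+\p_1^2\vp)^{-1}$, or by an entry of $D^2\vp$ or $\nabla\p_t\vp$, is bounded on $\cA_0$.
\end{lemma}

\begin{proof}
Let $\nA u=1$, so that $|u(0,z)|\lesssim|z|^\gamma$. As $s+\gamma>1$, we have $\|w(0)u(0)\|_{C^\gamma}=o(1)$. The function $(w(t)-w(0))u(0)$ is $o(t^{s+\gamma})$ for $|z|\leq10t$, and $o(t|z|^{s+\gamma-1})$ elsewhere. It is thus $o(t)$, and its $C^s$ norm is $o(1)$. Its $C^\alpha$ norm is $o(t^{1-\alpha/s})$, and $1-\alpha/s\geq\beta$. The term $w(t)(u(t)-u(0))$ is estimated directly. The second claim follows, with a Neumann series for $(1+\p_1^2\vp)^{-1}$.
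\end{proof}

\section{Estimates for the trajectories}\label{Sec:3}

Let $\vp\in\cV$. We denote by $X(t,y)$ the trajectory of $U$ which starts at $y$, and by $Z(t,y)\in\overline S$ its preimage under $Y(t)$. We shall only use trajectories that meet the kink finitely often and transversally, and these are unique. Near the kink we take the area-preserving coordinates $p:=y_2$ and $q:=y_1-g(t,y_2)$, in which
\[
\dot p=U_2,\qquad \dot q=W(t,p,q):=U_1-\p_tg-U_2\,\p_pg.
\]
Both right-hand sides are Lipschitz in $(p,q)$ on each side of the kink. The side $q>0$ corresponds to the left wall of $S$, where $z_1\approx q$.

\begin{lemma}[The velocity near the kink]\label{L:4}
We have $g=O(|p|(t+|p|))$ and $U_2=\sgn q+O(|q|+|g|)$. The function $W$ is continuous across $q=0$, and
\begin{align}
W(t,p,0)&=F'(t+p)-F'(t-p)+O\big(|p|(t+|p|)^\beta\big),\label{W1}\\
\p_pW(t,p,q)&=F''(t+p)+F''(t-p)+O\big((t+|p|)^\beta+|q|^s\big).\label{W2}
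\end{align}
\end{lemma}

\begin{proof}
The function $g$ is odd in $p$, and $\p_pg$ is Lipschitz and vanishes at $(0,0)$ by \eqref{V2}. With \eqref{U}, this gives the first two claims. Both one-sided limits of $W$ equal
\[
\tfrac12\p_p\big(\vp(t,0,p)+\vp(t,L,p)\big)-\tfrac12[\p_t\vp]+g\,\p_pg,
\]
which is odd in $p$. The contribution of $\vp^0$ to the linear terms is $F'(t+p)-F'(t-p)$. By \eqref{V1} and \eqref{V2}, the $p$-derivative of the rest is $O((t+|p|)^\beta)$. This proves \eqref{W1}, and \eqref{W2} for $q=0$.

For $q>0$, the coordinate $z_1$ is determined by $z_1+\p_1\vp(z_1,p)-\p_1\vp(0,p)=cq$. Hence $\p_pz_1$ is bounded by a multiple of $|D^2\vp(z_1,p)-D^2\vp(0,p)|$, which is $O((t+|p|)^\beta+q^s)$. By \eqref{U}, the same bound holds for $\p_pW(t,p,q)-\p_pW(t,p,0)$. The case $q<0$ is symmetric.
\end{proof}

During $[t_k,T_k]$ we use the scaled variables
\[
P:=\frac p{r_k},\qquad Q:=\frac q{h_k},\qquad u:=\frac{Q-1-P}{\delta},\qquad v:=\frac{1-Q-P}{\delta}.
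\]
We call the intervals $[t_k+4mr_k,t_k+4(m+1)r_k]$, $0\leq m<n_k$, \emph{cycles}. We also need the moving boxes
\[
\cB_k(t):=\big\{z\in\overline S\,:\,z_1\leq t_k^2,\ |t-z_2-t_k|\leq t_k/|\log t_k|\big\}.
\]
For $t\in[t_k,T_k]$, the box $\cB_k(t)$ contains $\{z_1\leq t_k^2,\ |z_2|\leq2r_k\}$.

\begin{lemma}[The return map]\label{L:5}
A trajectory which begins a cycle in the square $|u|,|v|\leq2$ stays in $|P|,|Q|\leq3/2$ and crosses the kink twice, transversally. It ends the cycle at
\begin{equation}\label{ret}
(u',v')=(\Lambda(\lambda u)-v,\,u)+R(u,v),
\end{equation}
where the supremum and the Lipschitz constant of $R$ are at most $1/(100\lambda)$. During the cycle the flow preserves area and is uniformly bi-Lipschitz in $(P,Q)$.

Suppose further that $\wt\vp\in\cV$ and $|\nabla\wt\vp-\nabla\vp|\leq\epsilon h_k/r_k$ on $\cB_k(t)$ during the cycle, with $\epsilon$ small. Then $\wt g-g=O(\epsilon h_k)$ for $|p|\leq2r_k$. The trajectories for $\vp$ and $\wt\vp$ that start at a common point with $|u|,|v|\leq3/2$ stay within $O(\epsilon)$ of each other in the scaled variables of $\vp$.
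\end{lemma}

\begin{proof}
Let $\tau\in[0,4]$ be the time since the beginning of the cycle, divided by $r_k$, and let $K(\tau):=\delta\kappa((\tau-2)/\delta)$. Since $\beta>a$, Lemma \ref{L:4} gives
\begin{equation}\label{ODE}
\frac{dP}{d\tau}=\sgn Q+o(1),\qquad \frac{dQ}{d\tau}=-2P+K(\tau+P)-K(\tau-P)+o(1).
\end{equation}
The errors are $o(1)$ in the Lipschitz norm in $(P,Q)$ on each side, so we may assume that they are at most $\delta^2$. Without $K$ and the errors, the orbit through $(0,1)$ is $|Q|+P^2=1$. It has period $4$ and crosses $Q=0$ at $\tau=1$ and $\tau=3$, with $dQ/d\tau=\mp2$. Our trajectories stay within $O(\delta)$ of this orbit.

Consider two of them, whose coordinates $(P,Q)$ differ initially by $(x,x')$. On the side $Q<0$ the quantity $\tau+P$ equals $2+\delta u+O(\delta^2)$. Let $k'$ be the difference of the two values of $\delta\kappa(u)$. Every other occurrence of $K$ in \eqref{ODE} is non-zero only for a time $O(\delta)$. At a crossing, the crossing times differ by half the difference in $Q$, and meanwhile the values of $dP/d\tau$ differ by $2$. The effect is to add the difference in $Q$ to the difference in $P$. Up to errors $O(\delta)(|x|+|x'|)$, the differences before and after each crossing, and finally at $\tau=4$, are therefore
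\begin{gather*}
(x,\,x'-2x),\qquad(x'-x,\,x'-2x),\qquad(x'-x,\,2x-3x'+2k'),\\
(x-2x'+2k',\,2x-3x'+2k'),\qquad(x-2x'+2k',\,x'-2k').
\end{gather*}
The same computation compares one trajectory with the reference orbit, with error $O(\delta^2)$. In the variables $(u,v)$ the result is $(u',v')=(2u-4\kappa(u)-v,u)$, up to an error $O(\delta)$ in the Lipschitz norm. This is \eqref{ret} if $\delta$ is small. The computation also gives the Lipschitz bounds, in both directions of time. Area is preserved because $U$ is divergence free on each side and the flux $W$ is continuous across the kink.

The function $\wt g-g=[\wt\vp-\vp]/2$ is odd, which gives the bound on it. By \eqref{U}, corresponding one-sided values of $\wt U$ and $U$ differ by $O(\epsilon h_k/r_k)$. The trajectory for $\wt\vp$ thus solves \eqref{ODE} up to $O(\epsilon)$, except that it changes sides when $Q=O(\epsilon)$. As $|dQ/d\tau|\geq1$ there, Gronwall's inequality gives the last claim.
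\end{proof}

\begin{lemma}[No further crossings]\label{L:6}
Let $\xi:=t-p$.
\begin{itemize}
\item[(i)] If $Z(0)\in\supp f^\sharp(0)$ and $\xi(0)=\xi_0>0$, then $\xi_0^{1+\e}\lesssim q\lesssim\xi_0+t^2$ and $|\xi-\xi_0|\lesssim t(\xi_0+t^2)$ on $[0,T]$.
\item[(ii)] If $|u|,|v|\leq2$ at time $T_k$, then $q\geq h_k/4$ on $[T_k,T]$. If $|u|,|v|\leq2$ at time $t_k$, then $q\geq h_k/4$ on $[0,t_k]$. On these intervals $Z(t)\in\cB_k(t)$, as long as $t\leq T_{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue on the maximal interval on which $q>0$. There $\dot q=W(t,p,0)+O(q)$ and $\dot\xi=O(q+|g|)$. We use repeatedly that $B$ is bounded and that the windows occupy a fraction $o(1)$ of every interval $(0,\xi)$.

(i) From $W(t,p,0)=O((t+\xi_0)^{1+a})$ we get the upper bounds, and also $q=(1+o(1))q(0)$ for $t\leq10\xi_0$. For $t\geq10\xi_0$ we have $|t-p|\leq t/5$, so $F'(t+p)-F'(t-p)\gtrsim t^{1+a}$. Then $W(t,p,0)>0$ by \eqref{W1}, and $\dot q\geq-Cq$.

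(ii) Let $t':=t-T_k\geq0$. As $W(t,p,0)=O(t^a|p|)$, we have $q\lesssim h_k+t^at'^2$ and $\dot\xi=O(t^2)$. This gives $Z\in\cB_k$ for $t\leq T_{k-1}$. It also shows that $t-p$ and $t+p$ equal $T_k$ and $T_k+2t'$, up to errors $O(\delta r_k)+o(t')$.

For $\tau:=t'/r_k\leq2$, the definition of $B$ now yields $dQ/d\tau\geq|2\tau-1|-1-O(\delta)$. The integral of $|2\tau-1|-1$ from $0$ is never below $-1/2$, so $Q\geq1/3$. For $t'\geq2r_k$ we have $F'(T_k+2t')-F'(T_k)\gtrsim t^at'$, with a constant independent of $\delta$. Hence $W(t,p,0)>0$ and $\dot q\geq-Cq$. Backward from $t_k$ the proof is the same, with $t':=t_k-t$ and $F'(t_k)-F'(t_k-2t')\gtrsim t_k^at'$ for $2r_k\leq t'\leq t_k$.
\end{proof}

We can now define the profiles of the markers. Let $\chi_1:\R\to[0,1]$ be smooth and $20$-periodic, with $\chi_1=1$ on $[-3,3]$ and $\chi_1=0$ on $[4,16]$. Let $(u_m,v_m)$ be the coordinates of $X(t_k+4mr_k,y)$, and set
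\[
\Pi_k(y):=\chi(2v_0)\prod_{m=0}^{n_k}\chi(2u_m)\chi_1(\lambda u_m).
\]
The product is read from left to right and is zero as soon as one factor vanishes. By Lemmas \ref{L:5} and \ref{L:6} it is well defined, and $|u_m|\leq1$, $|v_m|\leq5/4$ on its support. We claim that
\begin{equation}\label{area}
80^{-n_k}r_kh_k\lesssim\int\Pi_k\,dy\leq|\supp\Pi_k|\lesssim r_kh_k.
\end{equation}
Only the first inequality needs a proof. Consider a graph $v=v(u)$ over $[-1/2,1/2]$ with $|v|\leq5/4$ and Lipschitz constant at most $2$. It contains at least $\lambda/40$ arcs on which $\lambda u$ runs through a component of $20\Z+[-3,3]$. By \eqref{ret}, the image of each arc contains another such graph, and lengths in $u$ grow by a factor of at most $2\lambda$. Starting from the segments $v_0=\text{const}\in[-1/2,1/2]$ and iterating, we obtain \eqref{area}.

We turn to pairs of potentials. For $t\in(T_{k+1},T_k]$, let $m=m(t)$ be the least integer $m\geq0$ with $t\leq t_k+4mr_k$, and put
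\[
E_1(t):=\sigma_{k-1}\lambda^{m-n_k}\approx\sigma_kt_k^{M-20}\lambda^m,\qquad E(t):=\sigma_k+E_1(t).
\]
Let $R_k:=t_k^{1+3\e}$. We denote by $\cO_k(t)$ the set of points of $S$ at distance at least $R_k$ from $\cB_k(t)\cup\cB_{k+1}(t)$ and from its mirror image. With $N:=4\Gamma$, we define $\cK$ as the set of pairs $(\vp,\wt\vp)\in\cV^2$ whose difference $\psi:=\wt\vp-\vp$ satisfies, for all $k\geq1$ and $t\in(T_{k+1},T_k]$,
\begin{align}
\|\nabla\psi\|_{L^N(S)}&\leq Et_k^{-3},\label{D1}\\
\|\nabla\psi\|_{L^3(\cO_k(t))}&\leq Et_k^{1/2},\label{D2}\\
|\nabla\psi-\sigma_k{\bf e}_2|&\leq\sigma_k/10+E_1t_k^{-5}&&\text{on $\cB_k(t)$,}\label{D3}\\
|\nabla\psi|&\leq\sigma_{k-1}t_k^{-\e/2}&&\text{on $\cB_{k-1}(t)$, if $k\geq2$.}\label{D4}
\end{align}
Objects associated with $\wt\vp$ carry a tilde. By interpolation,
\begin{equation}\label{int}
\|\nabla w\|_{C^1}\lesssim1,\quad\|\nabla w\|_{L^N}\lesssim A,\quad A\geq t_k^{2\Gamma}\quad\Longrightarrow\quad\|\nabla w\|_{L^\infty}\lesssim At_k^{-1}.
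\end{equation}
Together with \eqref{D1} and \eqref{par}, this gives
\begin{equation}\label{sup}
\|\nabla\psi(t)\|_{L^\infty}+\int_0^t\|\nabla\psi\|_{L^\infty}\,dt'\lesssim Et_k^{-4}.
\end{equation}
In particular, $\nabla\psi$ and $\nabla\p_t\psi$ vanish at $t=0$. When $X$ and $\wt X$ lie on the same side of their respective kinks, the definition of $Y$ and \eqref{U} give
\begin{equation}\label{gr}
\begin{aligned}
&|\wt Z-Z|+|\p_t(\wt X-X)|\lesssim|\wt X-X|+|\nabla\psi(Z)|,\\
&\p_t(\wt X_1-X_1)=\p_2\psi(Z)+O(\nu_0)|\wt Z-Z|.
\end{aligned}
\end{equation}

\begin{lemma}[Amplification]\label{L:7}
Let $(\vp,\wt\vp)\in\cK$, $y\in\supp\Pi_k$, and $d_k:=\sigma_kt_k/h_k$. The trajectory $\wt X(\cdot,y)$ exists on $[0,T]$, and Lemmas \ref{L:5} and \ref{L:6}~(ii) apply to it. For $t\in(t_k,T_k]$, the following three quantities are $O(d_k(2\lambda)^{m(t)})$: the scaled distance between $X$ and $\wt X$, the function $(\wt g-g)/h_k$ on $|p|\leq2r_k$, and the function $\nabla\psi/r_k$ on $\cB_k(t)$. Moreover,
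\begin{equation}\label{out}
\begin{gathered}
(X-\wt X)(T_k,y)=D_k(y)({\bf e}_2+o(1)),\\
r_kd_k(\lambda/2)^{n_k}\lesssim D_k(y)\lesssim r_kd_k(2\lambda)^{n_k},
\end{gathered}
\end{equation}
where $D_k:=(X_2-\wt X_2)(T_k,\cdot)$ is positive.
\end{lemma}

\begin{proof}
By \eqref{sup} and \eqref{gr}, both $|\wt X-X|$ and $|\wt g-g|$ are $o(h_k)$ on $[0,t_k]$. Hence $\wt X$ does not meet its kink before $t_k$. On this interval $Z\in\cB_k$. Using \eqref{sup} up to $T_{k+2}$ and \eqref{D4} afterwards, we find
\[
\int_0^{T_{k+1}}|\nabla\psi(Z)|\,dt\lesssim\sigma_{k+1}t_{k+2}^{-4}+\sigma_kt_{k+1}^{1-\e/2}=o(\sigma_kt_k).
\]
On $(T_{k+1},t_k]$ we have $|\nabla\psi(Z)-\sigma_k{\bf e}_2|\leq\sigma_k/9$ by \eqref{D3}. For small $\nu_0$, \eqref{gr} shows that at time $t_k$
\[
\tfrac12\sigma_kt_k\leq\wt X_1-X_1\leq2\sigma_kt_k,\qquad\wt X_2-X_2=O(\sigma_kt_k).
\]

Let $(\hat u_m,\hat v_m)$ be the difference between the coordinates of $\wt X$ and $X$ at time $t_k+4mr_k$, both taken in the variables of $\vp$. Then $\hat u_0\approx d_k$ is positive and $|\hat v_0|\leq2\hat u_0$. In the cycle which starts at $t_k+4mr_k$, \eqref{D3} and \eqref{par} give $|\nabla\psi|\lesssim\sigma_k(\lambda/2)^m$ on $\cB_k$. Lemma \ref{L:5} thus applies with $\epsilon\approx(r_k/t_k)d_k(\lambda/2)^m$. As long as $(\hat u_m,\hat v_m)=o(1)$, both points lie in one interval of linearity of $\Lambda(\lambda\,\cdot)$, and so
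\[
\big|(\hat u_{m+1},\hat v_{m+1})-(\lambda\hat u_m-\hat v_m,\hat u_m)\big|\leq\frac{|(\hat u_m,\hat v_m)|}{100\lambda}+o\big(d_k(\lambda/2)^m\big).
\]
By induction, $\lambda/2\leq\hat u_{m+1}/\hat u_m\leq2\lambda$ and $|\hat v_{m+1}|\leq\hat u_{m+1}/2$. The induction does not stop, because $d_k(2\lambda)^{n_k}\leq t_k^{\Gamma-2M}$. Finally, $D_k=\delta r_k(\hat u_{n_k}+\hat v_{n_k})/2$, while $h_k/r_k$ and $\p_pg$ are $o(1)$. This proves \eqref{out}.
\end{proof}

\section{The fixed point map and error estimates}\label{Sec:4}

Let $(\vp,\wt\vp)\in\cK$. We define the amplitude $\eta_k>0$ of the marker $k$ by
\begin{equation}\label{eta}
c\,\eta_k\int\Pi_kD_k\,dy=\pi\sigma_{k-1}t_{k-1}^2.
\end{equation}
By \eqref{par}, \eqref{area}, and \eqref{out}, we have for $0\leq m\leq n_k$
\begin{equation}\label{key}
\eta_k\cdot r_kd_k(2\lambda)^m\cdot r_kh_k\lesssim\sigma_{k-1}\lambda^{m-n_k}t_{k-1}^2t_k^{-\e/4}.
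\end{equation}
In particular,
\begin{equation}\label{key2}
\eta_kr_kd_k(2\lambda)^m\lesssim\sigma_{k-1}\lambda^{m-n_k}t_k^{-2},\qquad\eta_k\lesssim t_k^{M-22}.
\end{equation}

Fix a smooth non-zero function $b\geq0$, supported in $(L/4,3L/4)$ and even about $L/2$. With $\omega:=2\pi/\ell$ and $\mu=(\mu_0,\mu_1,\mu_2)\in\R^3$, let
\[
f^c:=b(z_1)\big(\mu_0+\mu_1\cos\omega z_2+\mu_2(L/2-z_1)\sin\omega z_2\big).
\]
The common initial datum is $\theta_0:=\theta_0^w+\theta_0^c+\sum_{k\geq1}\theta_0^k$, where
\begin{gather*}
\theta_0^w\circ Y(0):=\frac{(f^\sharp+(f^\sharp)^*)(0)}{1+\p_1^2\vp(0)},\qquad\theta_0^c\circ Y(0):=\frac{f^c}{1+\p_1^2\vp(0)},\\
\theta_0^k(y):=\eta_k\big(\Pi_k(y)+\Pi_k(-y)\big).
\end{gather*}
By Section \ref{Sec:3}, both flows are defined and preserve area wherever one of these summands is non-zero. Let $\theta$ and $\wt\theta$ be obtained by transporting $\theta_0$ with $X$ and $\wt X$, and put $f:=(\theta\circ Y)(1+\p_1^2\vp)$. Then
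\begin{equation}\label{push}
\int_Sf\zeta\,dz=c\int\theta_0(y)\,\zeta(Z(t,y))\,dy,
\end{equation}
and likewise for $\wt f$. We choose $\mu_0$ such that $\int\theta_0=0$. Let $\vp'$ solve $-\Delta\vp'=f$ and \eqref{BC}, with $e':=\vp'-\vp^0$ of mean zero. We define $\wt\vp'$ in the same way from $\wt f$.

\begin{lemma}[The error $\vp'-\vp^0$]\label{L:8}
There is a unique choice of $(\mu_1,\mu_2)$ for which $e'$ satisfies \eqref{V2}. With this choice $\vp',\wt\vp'\in\cV$, and $\theta,\wt\theta$ have norm $o(1)$ in $C^s([0,T]\times\T^2)$.
\end{lemma}

\begin{proof}
In the variable $z$, particles move with the velocity
\[
{\bf v}=\Big(\frac{c\,\p_2\vp-U_2\,\p_1\p_2\vp-\p_1\p_t\vp}{1+\p_1^2\vp},\;U_2\Big).
\]
When a particle crosses the kink in the direction of increasing $q$, the value $\zeta(Z)$ jumps by $[\zeta]=-\int_0^L\p_1\zeta\,dz_1$. Differentiating \eqref{push} and using \eqref{f0}, we obtain
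\[
{\mathfrak a}(e',\zeta)=\int_S\big(f-f^\sharp-(f^\sharp)^*-f^\flat\big)\zeta,\qquad{\mathfrak a}(\p_te',\zeta)=\int_SV\cdot\nabla\zeta,
\]
where
\[
V=f{\bf v}-\big(f^\sharp-(f^\sharp)^*\big){\bf e}_2-c\,(\theta W)|_{q=0}\,{\bf e}_1+V^\flat,\qquad\nA{V^\flat}=o(1).
\]
We claim that both right-hand sides have norm $o(1)+O(|\mu|)$ in $\cA$. The three kinds of summands of $\theta_0$ are treated separately.

\emph{The markers.} By \eqref{ret}, on the support of $\Pi_k$ the return map and its inverse have local Lipschitz constants at most $2\lambda$. At the beginning of any cycle, each factor of $\Pi_k$ involves at most $n_k$ forward or backward iterates. Hence $\Pi_k\circ X(t)^{-1}$ has Lipschitz constant
\[
O\big(n_k(2\lambda)^{n_k}/h_k\big)=O(t_k^{-M-3})\qquad\text{for $t\leq T_k$.}
\]
In the same way, $\Pi_k\circ\wt X(t)^{-1}$ has Lipschitz constant $O(t_k^{-3M})$. As $|\wt X-X|\leq t_k^{\Gamma-2M}$, the two functions differ by $O(t_k^{\Gamma-5M})$. Since $(1-\gamma)\Gamma\geq10M$, their difference is bounded in $C^\gamma$. After $T_k$ both flows are uniformly bi-Lipschitz on the supports. From \eqref{key2} and $(1-\gamma)M\geq30$ we get
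\[
\|\theta^k(t)\|_{C^\gamma}+\|\wt\theta^k(t)\|_{C^\gamma}\lesssim t_k^{M-22-\gamma(M+3)}\leq t_k\qquad\text{on $[0,T]$.}
\]
The velocities are bounded, so the same estimate holds in space-time. Thus $\sum_k\theta^k\circ Y$ is $o(1)$ in $\cA_0$. By Lemma \ref{L:3}, so are its contributions to $f$ and $f{\bf v}$. Only the markers contribute to $\theta W|_{q=0}$, and $W|_{q=0}$ is bounded in $\cA$.

\emph{The corrector.} The function $\theta_0^c$ is $O(|\mu|)$ in $C^\gamma$, and it stays away from the kink. Its contributions are $O(|\mu|)$ in $\cA$.

\emph{The wave.} By symmetry we work on the left half of $S$. The numerator of ${\bf v}_1$ is
\[
c\,\p_2\vp-(U_2-1)\p_1\p_2\vp-(\p_t+\p_2)\p_1\vp.
\]
The operator $\p_t+\p_2$ annihilates $\vp^\sharp$, so $\p_2\vp$, $U_2-1$, and $(\p_t+\p_2)\p_1\vp$ are bounded in $\cA$. At $t=0$, $z=0$ they equal $\p_pg$, $-g$, and $c(\p_tg+\p_pg)$, and all of these vanish. By Lemma \ref{L:3}, ${\bf v}-{\bf e}_2$ is bounded in $\cA_0$ and $\nA{f^\sharp({\bf v}-{\bf e}_2)}=o(1)$. It therefore suffices to show that the contribution $f^w$ of $\theta_0^w$ to $f$ satisfies
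\begin{equation}\label{fw}
\|f^w(t)-f^\sharp(t)\|_{C^\alpha}=o(t^\beta).
\end{equation}

Let $z$ be the position at time $t$ of the particle which starts at $z^0\in\supp f^\sharp(0)$, and let $\xi_0:=-z^0_2$. By Lemma \ref{L:6}~(i), the map $z^0\mapsto z$ is uniformly bi-Lipschitz, and
\[
|z-z^0-t{\bf e}_2|\lesssim t(t+\xi_0)^\beta.
\]
Over this distance a wave varies by $o(t)$. For $\xi_0\leq t$ this follows from the $C^s$ bound and $s(1+\beta)>1$, and for $\xi_0\geq t$ from the gradient bound and $s+\beta>1$.

Define $\hat f(z):=f^\sharp(0,z^0)$, and $\hat f:=0$ at points not reached. Then $\hat f-f^\sharp(t)=o(t)$ at the points reached. If $z^0+t{\bf e}_2$ is not reached, then $f^\sharp(0)$ has a zero within $O(t(t+\xi_0)^\beta)$ of $z^0$, and the same bound follows there. Both functions are $o(1)$ in $C^s$, so $\|\hat f-f^\sharp(t)\|_{C^\alpha}=o(t^\beta)$ by interpolation. Finally,
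\[
f^w(t,z)-\hat f(z)=\hat f(z)\,\frac{\p_1^2\vp(t,z)-\p_1^2\vp(0,z^0)}{1+\p_1^2\vp(0,z^0)}.
\]
The numerator is $O(t^\beta)$ in $C^\alpha$ on the support of $\hat f$. For the wave $\p_1^2\vp^\sharp$ this follows as above. For the rest it follows from the bound in $\cA$ and $|z-z^0|\lesssim t$. This proves \eqref{fw} and the claim.

\emph{The choice of $\mu$.} Clearly $\mu_0=o(1)$. By the claim and Lemma \ref{L:2}, \eqref{V2} is a linear system for $(\mu_1,\mu_2)$ with right-hand side $o(1)$. On the support of $f^c$ we have ${\bf v}(0)=(0,1-2z_1/L)+O(\nu_0)$ in $C^\gamma$. Neglect the term $O(\nu_0)$ for the moment.

The coefficient of $\mu_1$ in $e'(0)$ is then $A_1(z_1)\cos\omega z_2$, and in $\p_te'(0)$ it is $A_2(z_1)\sin\omega z_2$. The coefficient of $\mu_2$ in $e'(0)$ is $A_3(z_1)\sin\omega z_2$. About $L/2$, the function $A_1$ is even and $A_2,A_3$ are odd. On $(0,L/2)$ each $-A_i''+\omega^2A_i$ is non-negative and non-zero, so $A_i(0)>0$ by the maximum principle. The matrix of the system is thus triangular, with non-zero diagonal entries $2\omega A_3(0)$ and $-\omega^2A_1(0)-\omega A_2(0)$. For small $\nu_0$ the true matrix is invertible too, and $\mu=o(1)$.

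By Lemma \ref{L:2}, the left-hand side of \eqref{V1} for $e'$ is now $o(1)$. The same estimates apply to $\wt\vp'$. Since $\nabla\psi$ and $\nabla\p_t\psi$ vanish at $t=0$, we have $\wt f(0)=f(0)$ and $\wt V(0)=V(0)$, so $\wt\vp'-\vp^0$ also satisfies \eqref{V2}. The symmetry is preserved by the construction, and the $C^s$ bounds are contained in the three steps above.
\end{proof}

\begin{lemma}[The difference $\wt\vp'-\vp'$]\label{L:9}
The pair $(\vp',\wt\vp')$ belongs to $\cK$.
\end{lemma}

\begin{proof}
Fix $k\geq1$ and $t\in(T_{k+1},T_k]$. We split $\theta_0$ into four parts $\vartheta$. By \eqref{push}, $\wt\vp'-\vp'$ is, up to a constant, the sum of the corresponding solutions $w$ of
\[
{\mathfrak a}(w,\zeta)=c\int\vartheta\,\big(\zeta(\wt Z)-\zeta(Z)\big)\,dy.
\]
Each $\nabla w$ is bounded in $C^1$, by the proof of Lemma \ref{L:8}. Recall that $|\zeta(z)-\zeta(z')|$ is bounded by $C|z-z'|$ times the sum of the values at $z$ and $z'$ of the maximal function of $\nabla\zeta$. The maps $Z$ and $\wt Z$ change areas by bounded factors. For any set $A$ of initial points and $1<p<\infty$, we therefore have
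\begin{equation}\label{max}
\Big|\int_A\vartheta\,\big(\zeta(\wt Z)-\zeta(Z)\big)\,dy\Big|\lesssim\|\vartheta\,(\wt Z-Z)\|_{L^p(A)}\|\nabla\zeta\|_{L^{p/(p-1)}}.
\end{equation}
By duality and Lemma \ref{L:2}, this gives $\|\nabla w\|_{L^p}\lesssim\|\vartheta\,(\wt Z-Z)\|_{L^p}$.

\emph{Part 1: the wave, the corrector, and the markers $j\leq k-2$.} For both flows, these particles are at distance at least $R_k$ from the boxes $\cB_j(t)$ with $|j-k|\leq1$, $j\geq1$, and from their mirror images. For the markers this follows from Lemma \ref{L:6}~(ii). For the wave it follows from Lemma \ref{L:6}~(i): either $\xi_0\geq t_j/4$ and $z_1\gtrsim t_j^{1+\e}$, or $\xi\leq t_j/2$. The corresponding statement holds at all earlier times. Hence \eqref{D1}, \eqref{D2}, and \eqref{gr} give
\[
\|\wt Z-Z\|_{L^N(\supp\vartheta)}\lesssim Et_k^{-3},\qquad\|\wt Z-Z\|_{L^3(\supp\vartheta)}\lesssim Et_k^{1/2}.
\]
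As $\vartheta=o(1)$, it follows that $\|\nabla w\|_{L^N}=o(Et_k^{-3})$ and $\|\nabla w\|_{L^3}=o(Et_k^{1/2})$.

Now let $z\in\cB_k(t)$, or $z\in\cB_{k-1}(t)$ with $k\geq2$. We apply \eqref{max} with $p=3$ and $\zeta=\nabla_zG(z,\cdot)$. If the singularity of $G_0$ is cut off inside a disc of radius $R$ about $z$, then $\|\nabla\zeta\|_{L^{3/2}}\lesssim R^{-2/3}$ by \eqref{G}. For particles with $|Z-z|\leq t_k^{1/2}$ we take $R=R_k$. They started within $O(t_k^{1/2})$ of the origin, so $|\vartheta|\lesssim t_k^{1/4}$ for them. For the others we may take $R=t_k^{1/2}/2$, by \eqref{sup} and \eqref{gr}. Thus
\[
|\nabla w(z)|\lesssim\big(t_k^{1/4}R_k^{-2/3}+t_k^{-1/3}\big)Et_k^{1/2}\lesssim Et_k^{1/20}.
\]

\emph{Part 2: the markers $j=k-1$ and $j\geq k+2$, and also $j=k$ if $m(t)=0$.} By \eqref{sup}, \eqref{gr}, \eqref{out}, and \eqref{key2},
\[
\|\vartheta\,(\wt Z-Z)\|_{L^\infty}\lesssim Et_k^{-4}\sum_{j\geq k-1}t_j^{M-22}+\sum_{j\geq k+2}\sigma_{j-1}t_j^{-2}\lesssim Et_k^{15}.
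\]
Hence $\|\nabla w\|_{L^\infty}\lesssim Et_k^{14}$ by \eqref{int}.

\emph{Part 3: the marker $k+1$.} Here $Et_k^{-4}\lesssim\sigma_kt_k^{-24}$, whereas $D_{k+1}\gtrsim\sigma_kt_{k+1}^{21-M}$ and $M\geq180$. It follows from \eqref{gr} and \eqref{out} that
\begin{equation}\label{dip}
Z-\wt Z=D_{k+1}({\bf e}_2+o(1))\qquad\text{on $\supp\Pi_{k+1}$.}
\end{equation}
By \eqref{key2} and \eqref{int}, $\|\nabla w\|_{L^N}\lesssim\sigma_kt_{k+1}^{-2}=o(\sigma_kt_k^{-3})$ and $\|\nabla w\|_{L^\infty}\lesssim\sigma_kt_k^{-4}=o(\sigma_{k-1})$.

We write $w=w_0+w_1$ according to $G=G_0+G_1$. For $z\in\cB_k(t)$ and $z'\in\cB_{k+1}(t)$ we have $z'-z=t_k({\bf e}_2+o(1))$ and $z_1,z_1'=o(t_k)$. By Lemma \ref{L:2},
\[
\nabla_z\p_{z_2'}G_0(z,z')=-\frac{{\bf e}_2+o(1)}{\pi t_k^2}.
\]
The mirror half of the marker is at distance about $L$ from $z$. Since $\Pi_{k+1}D_{k+1}\geq0$, we deduce from \eqref{eta} and \eqref{dip} that
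\begin{equation}\label{main}
\nabla w_0=\sigma_k({\bf e}_2+o(1))\qquad\text{on $\cB_k(t)$.}
\end{equation}
By \eqref{G}, we also have $\|\nabla w_0\|_{L^3(\cO_k(t))}\lesssim\sigma_kt_k^2R_k^{-4/3}=o(\sigma_kt_k^{1/2})$.

For $w_1$, note that $|\wt Z-Z|$ is much smaller than $\dist(Z,\p S)\gtrsim h_{k+1}$. The integral of $1/d(z,\cdot)$ over a set of area $A$ is $O(A^{1/2})$. Hence \eqref{G}, \eqref{area}, and \eqref{key} give, everywhere in $S$,
\[
|\nabla w_1|\lesssim\sigma_kt_k^2\,t_{k+1}^{-\e/4}(r_{k+1}h_{k+1})^{-1/2}\lesssim\sigma_kt_k^{(1-a)/2-3\e}=o(\sigma_k).
\]
Let $\varrho(z)$ be the distance from $z$ to the four wall points with $z_2=\pm t$. For $\varrho\geq t_k$ we have in addition $|\nabla w_1|\lesssim\sigma_kt_k^2t_{k+1}^{-\e/4}/\varrho$. Together these bounds give $\|\nabla w_1\|_{L^3}\lesssim\sigma_kt_k^{2/3}$.

\emph{Part 4: the marker $k$, if $m=m(t)\geq1$.} Put $\hat d:=d_k(2\lambda)^m$. If $X$ and $\wt X$ lie on the same side of their kinks, then $|\wt Z-Z|\lesssim r_k\hat d$ by Lemma \ref{L:7}. Otherwise $Z$ and $\wt Z$ both lie in a layer
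\[
\Sigma:=\{\dist(z,\p S)\leq Ch_k\hat d,\ |z_2|\leq2r_k\}.
\]
For $\zeta$ of mean zero we have $\int_\Sigma|\zeta|\lesssim h_k\hat d\,\|\nabla\zeta\|_{L^1}$. With \eqref{max}, \eqref{key2}, and \eqref{int}, this yields
\[
\|\nabla w\|_{L^N}\lesssim\eta_kr_k\hat d\lesssim E_1t_k^{-2},\qquad\|\nabla w\|_{L^\infty}\lesssim E_1t_k^{-3}.
\]

Let $z$ be at distance $\varrho\geq R_k$ from $\cB_k(t)\cup\cB_k(t)^*$, and set $\zeta(z'):=\nabla_zG(z,z')+\nabla_zG(z,z'^*)$. By symmetry,
\[
\nabla w(z)=c\,\eta_k\int\Pi_k\big(\zeta(\wt Z)-\zeta(Z)\big)\,dy.
\]
We have $\zeta=\zeta^*$, and $|\nabla\zeta|\lesssim\varrho^{-2}$ on $\{z_1'\leq t_k^2,\ |z_2'|\leq2r_k\}$ by \eqref{G}. For particles on the same side, $\zeta(\wt Z)-\zeta(Z)=O(\varrho^{-2}r_k\hat d)$. For the others we replace $\wt Z$ by $\wt Z^*$ and get $O(\varrho^{-2}r_k)$, but they occupy only an area $O(r_kh_k\hat d)$. By \eqref{key},
\[
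|\nabla w(z)|\lesssim\varrho^{-2}E_1t_{k-1}^2t_k^{-\e/4}.
\]
Consequently $\|\nabla w\|_{L^3(\cO_k(t))}\lesssim E_1t_k^{2/3-7\e}$, and $|\nabla w|\lesssim\sigma_{k-1}t_k^{-\e/4}$ on $\cB_{k-1}(t)$.

We add the four parts. In \eqref{D1}, \eqref{D2}, and \eqref{D4}, each contribution is $o(1)$ times the right-hand side. The same is true in \eqref{D3}, once the main term in \eqref{main} has been subtracted.
\end{proof}

\section{Proof of the main result}\label{Sec:5}

\begin{proof}[Proof of Theorem \ref{MT}~(i)]
We first check that $\cK$ is not empty. Let
\[
\psi_k^0:=(z_2-t+t_k)\,\chi\Big(\frac{z_2-t+t_k}{t_k}\Big)\chi\Big(\frac{z_1}{t_k}\Big),\qquad\psi_k^1:=\psi_k^0+(\psi_k^0)^*.
\]
We set $\psi_k:=\psi_k^1+\frac c2[\psi_k^1]\,l_k(z_1)$, where $l_k$ is the $L$-periodic extension of $z_1\chi(z_1/t_k)$. Then $\psi_k=\psi_k^*$ satisfies \eqref{BC}. Its gradient is bounded, is supported in a set of area $O(t_k^2)$, and equals ${\bf e}_2+O(t_k)$ on $\cB_k(t)$.

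Let $\tau_k(t)$ be a cutoff with derivative $O(1/r_{k+1})$, equal to $1$ on $[T_{k+1},T_k]$ and supported in $(T_{k+1}-r_{k+1},T_k+r_k)$. Let $\psi$ be $\sum_k\sigma_k\tau_k\psi_k$ minus its spatial mean. While $\tau_k$ is being switched on we have $E_1=\sigma_k$, and while it is being switched off we have $E\geq\sigma_{k-1}$. Hence \eqref{D1}-\eqref{D4} hold. The derivatives $D^2\psi$ and $\nabla\p_t\psi$ are $O(t^2)$ in $C^1(\overline S)$. Thus $(\vp^0,\vp^0+\psi)\in\cK$.

The set $\cK$ is convex. By \eqref{V1} it is relatively compact in $C([0,T],C^2(\overline S))^2$. It is also closed. Indeed, the inequalities pass to the limit, and so does \eqref{V2}, because $t^{-1}(e(t)-e(0))\to\p_te(0)$ in $C^1(\overline S)$ uniformly on $\cV$.

By Lemmas \ref{L:8} and \ref{L:9}, the map $(\vp,\wt\vp)\mapsto(\vp',\wt\vp')$ sends $\cK$ into itself if $t_0$ is small. To see that it is continuous, take a convergent sequence in $\cK$. The trajectories used in the construction converge, by \eqref{gr} and Lemma \ref{L:5}. So do $\Pi_k$, $D_k$, and $\eta_k$ for each $k$, while the markers with large $k$ are uniformly small in $C^\gamma$. The coefficients of the linear system for $\mu$ converge as well. By \eqref{push}, $f$ and $\wt f$ converge in the sense of distributions. Since the images lie in the compact set $\cK$, they converge in $\cK$.

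Schauder's theorem now provides a fixed point $(\vp,\wt\vp)$. It satisfies \eqref{P} with $\theta$ and $\wt\theta$, respectively. These functions solve the continuity equations with the divergence-free velocities $U$ and $\wt U$. By Lemma \ref{L:1},
\[
\rho:=c^2(1+\theta)\qquad\text{and}\qquad\wt\rho:=c^2(1+\wt\theta)
\]
are weak solutions of \eqref{SG}, whose potentials have the stated regularity. They have the same initial value, and \eqref{A1} holds for small $t_0$ by Lemma \ref{L:8}.

If $\rho(t_k)=\wt\rho(t_k)$, then $\nabla\Psi=\nabla\wt\Psi$ at that time. By \eqref{U} and the definition of $Y$, this implies $\nabla\psi(t_k)=0$. But \eqref{D3} gives $|\nabla\psi(t_k)|\geq\sigma_k/2$ on $\cB_k(t_k)$. This proves \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}~(ii)]
Fix a time and write $\rho=c^2(1+\theta)$. Consider the functions $\vp$ of mean zero which satisfy \eqref{BC} and $\|\nabla\vp\|_{C^{1,s}}\leq1/4$. For each of them the right-hand side of \eqref{P} has mean zero and $C^s$ norm $O(\nu)$. If $\nu$ is small, Lemma \ref{L:2} and Schauder's theorem give a solution of \eqref{P} in this set. Hence $\Psi$ has the structure described in Lemma \ref{L:1}, with uniform bounds.

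Let $\wt\rho$ be another weak solution with the same initial value. By Remark \ref{R:2}, it has the same positive lower and upper bounds as $\rho_0$. Put $\epsilon:=\|\wt\rho-\rho\|_{L^1}$. We claim that
\begin{equation}\label{stab}
\|\nabla\wt\Psi-\nabla\Psi\|_{L^1}\lesssim\epsilon\sqrt{\log(2+1/\epsilon)}.
\end{equation}

Let $\Phi$ and $\wt\Phi$ be the Legendre transforms of $\Psi$ and $\wt\Psi$. Their gradients push ${\bf 1}_\Omega\,dx$ forward to $\rho\,dy$ and $\wt\rho\,dy$. The function $\mathcal D(x,y):=\Phi(x)+\Psi(y)-x\cdot y$ is non-negative and vanishes for $y=\nabla\Phi(x)$. The same holds for its counterpart $\wt{\mathcal D}$ and $y=\nabla\wt\Phi(x)$. Therefore
\begin{align*}
J:=\int_\Omega\mathcal D(x,\nabla\wt\Phi)\,dx&\leq\int_\Omega\big(\mathcal D(x,\nabla\wt\Phi)+\wt{\mathcal D}(x,\nabla\Phi)\big)\,dx\\
&=\int_{\T^2}(\Psi-\wt\Psi)(\wt\rho-\rho)\,dy\leq\epsilon\,\osc_\Omega(\Phi-\wt\Phi).
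\end{align*}
In the last step we used that $\Psi(y)$ is the supremum of $x\cdot y-\Phi(x)$ over the lift of $\Omega$, and likewise for $\wt\Psi$.

Since $\Psi$ is uniformly convex, $\|\nabla(\Phi-\wt\Phi)\|_{L^2(\Omega)}^2\lesssim J$, and this gradient is also bounded. We estimate the oscillation of $\Phi-\wt\Phi$ by the Riesz potential of its gradient, and split the integral at distance $\sqrt J$. This gives $\osc_\Omega(\Phi-\wt\Phi)\lesssim\sqrt{J\log(2+1/J)}$. Hence $\sqrt J\lesssim\epsilon\sqrt{\log(2+1/\epsilon)}$.

Next, we have
\[
\int_{\T^2}|\nabla\wt\Psi-\nabla\Psi|\,\wt\rho\,dy=\int_\Omega|\nabla\Psi(\nabla\Phi)-\nabla\Psi(\nabla\wt\Phi)|\,dx,
\]
and the integrand on the right is bounded. If no lift of the kink of $\Psi$ separates $\nabla\Phi(x)$ from $\nabla\wt\Phi(x)$, the integrand is $O(|\nabla\Phi-\nabla\wt\Phi|)$. Otherwise, since $\p_1\Psi$ jumps by $2$, the value $\mathcal D(x,\nabla\wt\Phi(x))$ is at least twice the horizontal distance from $\nabla\wt\Phi(x)$ to the kink. Among such $x$, those for which this distance exceeds $\sqrt J$ have measure $O(\sqrt J)$ by Chebyshev's inequality. The others have measure $O(\sqrt J)$ because $\wt\rho$ is bounded. This proves \eqref{stab}.

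Finally, the difference of the densities satisfies
\[
\p_t(\wt\rho-\rho)+\dv\big((\wt\rho-\rho)\wt U\big)=(U-\wt U)\cdot\nabla\rho,
\]
with zero initial value. By Remark \ref{R:2} and \eqref{stab},
\[
\epsilon(t)\lesssim\int_0^t\|\nabla\rho\|_{L^\infty}\,\epsilon\sqrt{\log(2+1/\epsilon)}\,dt'.
\]
Osgood's lemma gives $\epsilon=0$ on $[0,T]$.
\end{proof}

\end{document}
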